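\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the unit distance bound for typical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Buci\'c and Sauermann proved that for every norm on $\R^d$ outside a meagre set, $n$ points determine at most $\frac d2\, n\log_2 n$ unit distances. We give a short, self-contained proof of this theorem. It rests on one observation about polytopes whose facets have rational normals and rationally independent offsets, and it uses only compactness and elementary linear algebra. As a by-product, a variant of the argument shows that for a typical norm $n$ points determine at least $n-O_d(\sqrt n)$ distinct distances.
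\end{abstract}

\section{Introduction}

\subsection{Unit distances}

In 1946 Erd\H{o}s \cite{Er} asked how many times the distance one can occur among $n$ points of the Euclidean plane. The question makes sense for any norm $N$ on $\R^d$. Let $U_N(n)$ be the largest possible number of pairs at $N$-distance one among $n$ points of $\R^d$. This quantity depends heavily on the norm. It is quadratic when the unit sphere contains a segment, and for the Euclidean plane it is now known to exceed $n^{1+\eps}$ infinitely often, for some fixed $\eps>0$ (see \cite{Rem}).

Matou\v{s}ek \cite{Ma} discovered that a typical norm, in the sense of Baire category, has far fewer unit distances. He showed that $U_N(n)=O(n\log n\log\log n)$ for all planar norms outside a meagre set. Alon, Buci\'c and Sauermann \cite[Theorem 1.1]{ABS} sharpened the bound and extended it to every dimension.

\begin{thm}[Alon, Buci\'c and Sauermann]\label{thm:main}
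Let $d\ge2$. Every norm $N$ on $\R^d$ outside a meagre set satisfies
\[U_N(n)\le \frac d2\cdot n\log_2 n\qquad\text{for all }n\ge1.\]
\end{thm}

Greilhuber, Schildkraut and Tidor \cite{GST} proved that the constant $d/2$ cannot be lowered for any norm. As far as we know, the proof of Theorem~\ref{thm:main} in \cite{ABS} has so far been the only one. The purpose of this note is to give a much shorter proof.

Call vectors $u_1,\dots,u_k\in\R^d$ \emph{free} if one can select one coordinate from each $u_j$ so that the $k$ selected numbers are linearly independent over $\Q$. We derive Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:free}
Let $d\ge2$. For every norm on $\R^d$ outside a meagre set, any finitely many pairwise non-parallel unit vectors are free.
\end{thm}

\subsection{Distinct distances}

Let $D_N(n)$ be the smallest possible number of distinct $N$-distances among $n$ points of $\R^d$. An arithmetic progression gives $D_N(n)\le n-1$. It is shown in \cite{ABS} that a typical norm has $D_N(n)=(1-o(1))n$, and it is remarked there that the proof gives the error term $O(dn^{3/4})$. Our method also yields this result, with a smaller error.

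\begin{thm}\label{thm:distinct}
Let $d\ge2$. Every norm $N$ on $\R^d$ outside a meagre set satisfies $D_N(n)\ge n-d\sqrt{2n}-2d^2-1$ for all $n\ge1$.
\end{thm}

\section{Proof overview}

Free vectors fall into $d$ classes according to the position of the selected coordinate, and each class is linearly independent over $\Q$. A known edge bound for grids says that each class accounts for at most $\frac12 n\log_2 n$ unit distances. So the substance lies in Theorem~\ref{thm:free}.

Consider a polytope given by inequalities $|q_i\cdot x|\le t_i$, where the $q_i$ are rational vectors and the $t_i$ are linearly independent over $\Q$. If $u$ lies on the $i$th pair of opposite facets, then $t_i$ is a rational combination of the coordinates of $u$. It follows that vectors on different pairs of facets are free. These polytopes are dense among all unit balls.

To pass from these polytopes to typical norms, we separate unit vectors $u,v$ by the condition $N(u\pm v)\le 2-1/m$. In a strictly convex norm, and hence in a typical one, any two non-parallel unit vectors satisfy it for some $m$. It is preserved under limits. In a polytope it puts $u$ and $v$ on different pairs of facets, however large the facets are. Hence the strictly convex norms that violate Theorem~\ref{thm:free} are covered by countably many closed sets, each of which misses all of our polytopes.

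The general plan is not new. Matou\v{s}ek \cite{Ma} had the idea of excluding rational dependencies among unit vectors by moving the sides of a polygon. Comparing the number of facets with the number of coordinates in dimension $d$, and reducing to independent directions and the grid bound, are ideas from \cite{ABS}. Spans of coordinates are also used by Adiprasito and Buci\'c \cite{AB}, for $\ell_p$ norms. What we add is the fixed family of polytopes, the closed separation condition, and the selection of coordinates. The first two remove the need for approximation by polytopes with small facets and for the perturbation argument, with its analysis of achievable offsets and its angle estimates \cite[Lemmas 3.4, 3.5 and 5.3]{ABS}. The third replaces the weighted greedy argument or matroid partition theorem \cite[Lemma 4.5]{ABS} by a single exchange step.

\medskip\noindent\textbf{Organisation.} Section~\ref{sec:prelim} collects standard facts about norms, and Section~\ref{sec:points} contains the grid bound. Both are included with proofs. Theorems~\ref{thm:main} and~\ref{thm:free} are proved in Section~\ref{sec:main}. Section~\ref{sec:distinct}, on which nothing else depends, proves Theorem~\ref{thm:distinct}.

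\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Background}

We write $|x|$ for Euclidean length and $\log$ for $\log_2$. A unit vector of a norm $N$ is a vector $u$ with $N(u)=1$. The norm is \emph{strictly convex} if $N(u+v)<2$ for all distinct unit vectors $u,v$.

As in \cite{Ma,ABS}, the distance between two norms on $\R^d$ is the Hausdorff distance $d_H$ between their unit balls. A set of norms is \emph{meagre} if it is a countable union of nowhere dense sets. Recall that a closed set with dense complement is nowhere dense.

\begin{fact}\label{fact}
Norms $N_r$ converge to a norm $N$ if and only if $N_r(x)/N(x)\to1$ uniformly in $x\ne0$. In that case $N_r(x_r)\to N(x)$ whenever $x_r\to x$, and any sequence $u_r$ with $N_r(u_r)=1$ is bounded.
\end{fact}

\begin{proof}
Let $B,B'$ be the unit balls of norms $N,N'$, let $a\le |x|\le b$ on the boundary of $B$ with $a>0$, and let $0<\eps<1$. If $(1-\eps)B\subseteq B'\subseteq(1+\eps)B$, then $d_H(B,B')\le\eps b$. Conversely, if $d_H(B,B')\le\eps a$, then $B'\subseteq(1+\eps)B$ and $B\subseteq B'+\eps B$. By the last inclusion, $M=\max_B N'$ satisfies $M\le1+\eps M$, so $(1-\eps)B\subseteq B'$. This proves the equivalence, and the other assertions follow from it.
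\end{proof}

\subsection{Geometric lemmas}

The first lemma is a classical result of Klee \cite{Kl}.

\begin{lem}\label{lem:klee}
The norms that are not strictly convex form a meagre set.
\end{lem}

\begin{proof}
For a positive integer $m$, consider the norms $N$ having unit vectors $u,v$ with $|u-v|\ge1/m$ and $N(u+v)=2$. By Fact~\ref{fact} and passing to subsequences, they form a closed set. Its complement is dense, because for every norm $N$ and every $\eps>0$ the norm $N(x)+\eps|x|$ is strictly convex. Now take the union over $m$.
\end{proof}

Fix positive reals $t_1,t_2,\dots$ that are linearly independent over $\Q$, for example the logarithms of the primes. A \emph{test norm} is a norm of the form
\begin{equation}\label{eq:test}
x\longmapsto\max_{1\le i\le h}\frac{|q_i\cdot x|}{t_i},\qquad\text{where }h\ge1\text{ and }q_1,\dots,q_h\in\Q^d.
\end{equation}

\begin{lem}\label{lem:dense}
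The test norms are dense.
\end{lem}

\begin{proof}
Any norm can be written as $N(x)=\max_{b\in K}|b\cdot x|$, where $K$ is the compact unit ball of the dual norm. Given $\eps>0$, take $b_1,\dots,b_h\in K$ such that every point of $K$ is within $\eps$ of one of them, and take $q_i\in\Q^d$ with $|q_i/t_i-b_i|\le\eps$. Then \eqref{eq:test} differs from $N(x)$ by at most $2\eps|x|$. So it is a norm for small $\eps$, and it tends to $N$ as $\eps\to0$.
\end{proof}

\section{Point sets with independent differences}\label{sec:points}

The next lemma follows from the edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL}, and is a special case of \cite[Lemma 4.3]{ABS}. We give the usual proof by cutting, as in \cite[Lemma 13]{AB}.

\begin{lem}\label{lem:grid}
Let $S\subseteq\R^d$ be finite and linearly independent over $\Q$. Then any set $P\subseteq\R^d$ of $n\ge1$ points contains at most $\frac12 n\log n$ pairs $\{p,p+u\}$ with $u\in S$.
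\end{lem}

\begin{proof}
We use induction on $n$. We may assume that $P$ contains such a pair $\{p_0,p_0+u_0\}$. Take a $\Q$-linear map $f\colon\operatorname{span}_\Q(P\cup S)\to\Q$ that equals $1$ at $u_0$ and vanishes on the rest of $S$. Split $P$ into the points with $f(p)\le f(p_0)$ and those with $f(p)>f(p_0)$. Both parts are non-empty; let their sizes be $a\le b$. A pair that meets both parts consists of a point $p$ of the first part and the point $p+u_0$ of the second. These pairs are disjoint, so there are at most $a$ of them. By induction the total is at most $a+\frac12a\log a+\frac12b\log b$. This is at most $\frac12 n\log n$, since
\[n\log n-a\log a-b\log b=a\log(1+b/a)+b\log(1+a/b)\ge a+a,\]
where we used $b/a\ge1$, and $\log(1+s)\ge s$ for $0\le s\le1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:free}: unit vectors of most norms are free}\label{sec:main}

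Here is the key observation. An inequality containing $\pm$ is required to hold for both signs.

\begin{lem}\label{lem:key}
Let $u_1,\dots,u_k$ be unit vectors of a test norm $N$ such that $N(u_j\pm u_\ell)<2$ for all $j\ne\ell$. Then $u_1,\dots,u_k$ are free.
\end{lem}

\begin{proof}
Write $N$ as in \eqref{eq:test}. For each $j$ there is an index $i(j)$ with $|q_{i(j)}\cdot u_j|=t_{i(j)}$. These indices are distinct. Indeed, if $i(j)=i(\ell)=i$ with $j\neq\ell$, then one of $|q_i\cdot(u_j+u_\ell)|$ and $|q_i\cdot(u_j-u_\ell)|$ equals $2t_i$, contrary to the assumption. Hence the list
\[q_{i(1)}\cdot u_1,\quad\dots,\quad q_{i(k)}\cdot u_k\]
is linearly independent over $\Q$.

For $j=1,\dots,k$ in turn, we replace the $j$th entry by a coordinate of $u_j$, keeping the list independent. Let $W$ be the $\Q$-span of the other $k-1$ current entries. The $j$th entry is not in $W$, and it is a rational combination of the coordinates of $u_j$. So some coordinate of $u_j$ is not in $W$, and we use that one. The final list shows that the vectors are free.
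\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For positive integers $k,m$, let $\F_{k,m}$ be the set of norms $N$ that have unit vectors $u_1,\dots,u_k$ with the following two properties.
\begin{itemize}
\item[(a)] $N(u_j\pm u_\ell)\le2-1/m$ for all $j\ne\ell$.
\item[(b)] For each of the $d^k$ ways to select one coordinate from every $u_j$, the selected numbers satisfy a non-trivial linear relation with integer coefficients in $[-m,m]$.
\end{itemize}

The set $\F_{k,m}$ is closed. Indeed, suppose that $N_r\in\F_{k,m}$ and $N_r\to N$. By Fact~\ref{fact}, the corresponding $k$-tuples converge along a subsequence to a $k$-tuple of unit vectors of $N$ that satisfies (a). The limit also satisfies (b), because (b) defines a finite intersection of finite unions of hyperplanes in $(\R^d)^k$.

By Lemma~\ref{lem:key}, $\F_{k,m}$ contains no test norm. So it is nowhere dense, by Lemma~\ref{lem:dense}.

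Now let $N$ be a strictly convex norm with pairwise non-parallel unit vectors $u_1,\dots,u_k$ that are not free. Then $N(u_j\pm u_\ell)<2$ for all $j\ne\ell$, so both (a) and (b) hold when $m$ is large. Thus every norm for which the theorem fails either is not strictly convex or lies in $\bigcup_{k,m}\F_{k,m}$. By Lemma~\ref{lem:klee}, these norms form a meagre set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a norm with the property in Theorem~\ref{thm:free}, and a set $P$ of $n$ points. Let $u_1,\dots,u_k$ be the unit vectors that occur as differences of points of $P$, with one vector taken from each pair $\{u,-u\}$. They are pairwise non-parallel, so we can select rationally independent coordinates from them. For $c=1,\dots,d$, let $S_c$ be the set of those $u_j$ whose $c$th coordinate was selected. The $c$th coordinates of the vectors in $S_c$ are linearly independent over $\Q$, and hence so are the vectors themselves. Every pair at unit distance in $P$ has the form $\{p,p+u\}$ with $u$ in some $S_c$. By Lemma~\ref{lem:grid}, there are at most $d\cdot\frac12n\log n$ such pairs.
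\end{proof}

\section{Proof of Theorem \ref{thm:distinct}: counting directions}\label{sec:distinct}

We first note that Theorem~\ref{thm:free} remains true when linear independence is replaced by algebraic independence in the definition of free vectors. Three changes are needed in the proof.
\begin{itemize}
\item Choose $t_1,t_2,\dots$ algebraically independent over $\Q$. Lemma~\ref{lem:dense} is unaffected.
\item In Lemma~\ref{lem:key}, let $W$ be the field of real numbers that are algebraic over the field generated by the other $k-1$ entries.
\item In (b), ask that the selected numbers be a zero of a non-zero polynomial of degree at most $m$ with integer coefficients in $[-m,m]$. There are finitely many such polynomials, so the condition is still closed.
\end{itemize}
Consequently, every norm outside a meagre set has the following property.
\begin{itemize}
\item[$(*)$] The coordinates of any $k$ pairwise non-parallel unit vectors generate a field of transcendence degree at least $k$ over $\Q$.
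\end{itemize}

Following \cite{ABS}, we work over the field generated by the distances and use the theorem of Ungar \cite{Un}: any $n$ non-collinear points in the plane determine at least $n-1$ directions. By a generic projection, the same holds in $\R^d$.

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Take a norm satisfying $(*)$, and a set $P$ of $n$ points with $s$ distinct distances. We may assume that $s<n-1$, so $P$ is not collinear. Let $u_1,\dots,u_k$ be unit vectors, one for each direction determined by $P$. By Ungar's theorem, $k\ge n-1$.

Let $F$ be the field generated by the $s$ distances. Choose $p_0,\dots,p_r\in P$ such that $p_1-p_0,\dots,p_r-p_0$ is a basis of the $F$-span of all differences of points of $P$. Each $u_j$ is a difference divided by a distance, so it is an $F$-linear combination of these $r$ vectors. The coordinates of all the $u_j$ therefore lie in a field generated by $s+dr$ numbers, and $(*)$ gives
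\[k\le s+dr.\]
Two parallel differences are proportional over $F$, as their ratio is, up to sign, a ratio of distances. So the $\binom{r+1}{2}$ pairs among $p_0,\dots,p_r$ have distinct directions. Thus $r^2/2\le k\le n+dr$, which gives $r\le\sqrt{2n}+2d$. We conclude that $s\ge k-dr\ge n-1-d\sqrt{2n}-2d^2$.
\end{proof}

\section{Concluding remarks and open problems}

In proving Theorem~\ref{thm:main} we showed that, for a typical norm, any finite set of pairwise non-parallel unit vectors splits into $d$ rationally independent sets. This splitting is also the starting point for the bound $2^d$ on the chromatic number of the unit distance graph in \cite{ABS}, and for the sharp bound $2d$ of Alon, Buci\'c and Davies \cite{ABD}. Those papers obtain it from Edmonds' matroid partition theorem together with the perturbation argument of \cite{ABS}. Theorem~\ref{thm:free} can be used in place of both.

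We do not answer two questions raised in \cite{ABS}. One is whether a typical norm has $D_N(n)=n-1$ for all large $n$. The other asks for an explicit norm with $U_N(n)=O(dn\log n)$. The test norms are explicit, but they have flat facets and so admit quadratically many unit distances.

\end{document}
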